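# Weak factorization by lowering weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Abramovich–Temkin theorem on functorial weak factorization for quasi-excellent schemes, including its conditional form in positive and mixed characteristic. Resolution of singularities is used once, to construct a birational cobordism. The rest is an induction on the largest weight of the $\mathbb G_m$-action, driven by one explicit operation on graded rings. The proof uses no toric factorization theorem, $\pi$-desingularization, torification or principalization.

## 1. Introduction

### 1.1. The theorem

A *datum* $(X,I,D)$ consists of a regular noetherian quasi-excellent (qe) scheme $X$, a coherent ideal $I$ with $V(I)$ nowhere dense, and a normal crossings divisor $D$, possibly empty. We require that $X_1=\mathrm{Bl}_I X$ be regular and that the reduced preimage of $D$ in $X_1$ have normal crossings. Put $U=X\smallsetminus(D\cup V(I))$.

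A *weak factorization* of the datum is a factorization
$$X_1=V_0\dashrightarrow V_1\dashrightarrow\cdots\dashrightarrow V_l=X$$
of $X_1\to X$ through regular schemes, together with ideals $J_i$ and centres $Z_i$, such that:

* $V_i=\mathrm{Bl}_{J_i}X$, where $J_i$ is trivial on $U$ and $J_0=I$;
* the reduced preimage of $D$ in each $V_i$ is a normal crossings divisor;
* the $i$-th map or its inverse is the blowup of a regular centre $Z_i$, which is disjoint from $U$ and has normal crossings with the preimage of $D$.

A rule assigning factorizations to data is *functorial* if the $V_i$, $J_i$ and $Z_i$ commute with pullback along regular surjective morphisms $\widetilde X\to X$.

**Theorem** (Abramovich–Temkin [AT, Theorem 1.3.3]).

1. *Data of characteristic zero have a functorial weak factorization.*
2. *Assume Hypothesis* (R) *below for $\mathbb F_p$-schemes (respectively $\mathbb Z$-schemes) of dimension $\le d+1$. Then data over $\mathbb F_p$ (respectively $\mathbb Z$) of dimension $\le d$ have a functorial weak factorization.*

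The only deep result used for (1) is the following form of resolution of singularities.

**Theorem (T)** (Temkin [Te, Theorem 1.1.6]). *Let $Y$ be a reduced noetherian qe $\mathbb Q$-scheme with an ordered finite family of effective Cartier divisors $E_i$. There is a sequence of blowups $Y'\to Y$ such that $Y'$ is regular and the preimage of $\bigcup E_i$ is supported on a simple normal crossings divisor. The centres avoid the locus where $Y$ and the $E_i$ are regular and the $E_i$ meet transversally. The sequence commutes with regular morphisms, up to omitting empty blowups.*

**Hypothesis (R).** Every pair $(Y,Z)$, with $Y$ reduced noetherian qe and $Z$ closed and nowhere dense, has a projective resolution $Y'\to Y$ on which the preimage of $Z$ is a simple normal crossings divisor. Moreover:

* outside $Z\cup\operatorname{Sing}Y$ it is the identity, with $\mathcal O(1)$ trivialized;
* it is functorial for regular surjective morphisms, and the underlying morphism commutes with restriction to open subschemes;
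* it is equivariant for $\mathbb G_m$-actions;
* if $(Y,Z)$ is a normal crossings pair, it is functorially a sequence of blowups whose centres are regular, lie over $Z$, and have normal crossings with the preimage of $Z$.

This is [AT, Hypothetical Statement 2.2.13(1),(2)], with Assumption 2.2.7 of that paper. Compatibility with open subschemes is not spelled out in the definition there, but it is used in [AT, Appendix A, Step 3c] in the same way as here.

### 1.2. Previous proofs

For varieties, weak factorization is due to Włodarczyk [W2] and to Abramovich, Karu, Matsuki and Włodarczyk [AKMW]. Both proofs start from a birational cobordism [M, W1], which factors the map through varieties with cyclic quotient singularities; see also [HK]. The difficulty is to remove these singularities.

The proof in [W2] does this by $\pi$-desingularization, a combinatorial algorithm originating with Morelli [M, AMR]. So does its streamlined version [W3], which is the simplest complete proof for varieties that I know. The proof in [AKMW] uses torification, resolution and principalization to reduce to toroidal factorization, which again rests on $\pi$-desingularization.

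To my knowledge, [AT] is the only previous proof of the theorem as stated above. It follows [AKMW] and adds torification and Luna's lemma for general schemes, generalized cone complexes, and Popescu's theorem. The results on stacks in [BR] take weak factorization as an input. The recent strong factorization theorem of Tschinkel and Zhang [TZ] concerns dimension three.

### 1.3. What is new

All the steps after the construction of the cobordism are replaced by the operation
$$A=\bigoplus_w A_w\quad\longmapsto\quad A'=A_0\big[\,s,\ A_w\,s^{\lfloor w/r\rfloor}\ (w\in\mathbb Z)\,\big]\ \subset\ A[s^{\pm1}].$$
It turns a chain of wall crossings and blowups with weights at most $r$ into a chain with weights at most $r-1$ (Proposition 7). When $r=1$, such a chain gives a weak factorization. The operation involves no choices and works in every characteristic, so there is nothing to glue.

Part (2) of the theorem also needs fewer hypotheses than in [AT]. We use neither the principalization hypothesis [AT, 2.3.6] nor the hypothesis on toroidal charts [AT, 2.2.13(3)].

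Several ingredients are borrowed. Sections 2 and 3 are standard variation of GIT [DH, Th], proved here in the form we need. Section 5.1 adapts the cobordism of [W1, AKMW, AT]. On a cyclic quotient singularity, our operation induces a weighted blowup of the kind used by Fujiki [F] and Oka [O]. Buonerba [Bu] observed that a global character makes such blowups glue. Presenting a weighted blowup by a cobordism is as in [W4]. The idea of blowing up the points of highest index and then playing a two-ray game appears for terminal threefolds in [CH, C].

## 2. Graded schemes

Fix a datum, in any characteristic. All schemes in Sections 2–4 are essentially of finite type over $X$, hence qe. We write $\delta$ for a local equation of $D$, and $Y_U$ for the preimage of $U$ in $Y$. A *$\mathbb G_m$-bundle* is a Zariski locally trivial $\mathbb G_m$-torsor.

### 2.1. Homogeneous coordinates

Call $Y$ *snc* if it is regular and, at each point, $\delta$ is a unit times a monomial in some regular system of parameters. A closed subscheme $Z\subset Y$ is *admissible* if it misses $Y_U$ and, at each point of $Z$, these parameters can be chosen so that some of them define $Z$. The blowup of an admissible subscheme is again snc. Both notions are preserved by smooth pullback.

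A finite family in a regular ring is *transversal* if, at every prime, the members lying in that prime are part of a regular system of parameters.

Let $A$ be a graded ring with $A_0$ local. We will often use the following fact, which is proved by dividing by the sum:
$$\text{if a sum of elements of the same degree is a unit, then one of them is a unit.}\tag{1}$$
Suppose the grading is by $\mathbb Z$. By (1), the homogeneous non-units span a prime ideal $\mathfrak m$, which contains every proper homogeneous ideal. A graded module that vanishes at $\mathfrak m$ is zero. In particular, Nakayama's lemma holds for finite graded modules.

**Lemma 1.** *Let $A$ be $\mathbb Z$-graded, with $A_0$ local and $\operatorname{Spec}A$ snc. Then $\mathfrak m$ is generated by a transversal family of homogeneous elements $x_1,\dots,x_n$ such that $\delta$ is a homogeneous unit times a monomial in them. Any given nonempty invariant admissible subscheme can be assumed to be defined by some of the $x_i$.*

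*Proof.* Take parameters of $A_{\mathfrak m}$ as in the definitions. The minimal primes of $\delta$ are homogeneous, so each parameter dividing $\delta$ can be replaced by a homogeneous unit multiple. Complete those that lie in the ideal of the subscheme to a minimal generating set of that ideal, using homogeneous elements. Then complete the resulting family to a regular system of parameters, using homogeneous elements of $\mathfrak m$. The required equalities of homogeneous ideals hold at $\mathfrak m$, hence in $A$.

Let $\bar A$ be the quotient of $A$ by some of the $x_i$. Its non-regular locus is closed, $\mathbb G_m$-invariant and misses $\mathfrak m$, so it is empty. Each remaining $x_i$ is a nonzerodivisor on $\bar A$, because it is one at $\mathfrak m$. Hence the family is transversal. ∎

If $A$ has a unit of degree $1$, the $x_i$ can be rescaled to lie in $A_0$. So being snc and being admissible both descend along $\mathbb G_m$-bundles.

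### 2.2. Semistable loci

A *graded scheme of rank $k$* is a scheme $Y=\operatorname{Spec}_W S$, where $W$ is projective over $X$ and $S$ is a $\mathbb Z^k$-graded $\mathcal O_W$-algebra of finite type with $S_0=\mathcal O_W$. The base $W$ is the categorical quotient of $Y$ by $\mathbb G_m^k$, so it is determined by $Y$.

We call $Y$ a *model* if it is reduced and $Y_U$ is dense and equivariantly identified with $U\times\mathbb G_m^k$. Two models are *equal* if these identifications extend to an isomorphism over $X$. Such an isomorphism is unique and equivariant.

For $0\ne\theta\in\mathbb Z^k$, let $Y^\theta\subset Y$ be the open set where some local section of some $S_{n\theta}$, $n>0$, does not vanish. It is again a graded scheme:
$$Y^\theta=\operatorname{Spec}_{W_\theta}S^\theta,\qquad W_\theta=\operatorname{Proj}_W\bigoplus_{n\ge0}S_{n\theta},$$
where $S^\theta=S[1/f]$ on the chart $f\neq0$. It depends only on the ray of $\theta$, so we allow rational $\theta$. In rank one we write $Y_\pm=Y^{\pm1}$.

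Suppose $S$ is generated by the $S_\gamma$ with $\gamma$ in a finite set $\Gamma$. For $p\in Y$, let $\sigma(p)$ be the cone spanned by those $\gamma\in\Gamma$ for which $S_\gamma$ does not vanish at $p$. Expanding sections in the generators shows that
$$p\in Y^\theta\iff\theta\in\sigma(p).$$
Thus, in rank two, $Y^\theta$ is constant as $\theta$ moves in an open sector containing no nonzero vector of $\Gamma$. Passing to $Y^\theta$ replaces $\sigma(p)$ by $\sigma(p)+\mathbb R\theta$. There are only finitely many cones, so
$$(Y^\theta)^\eta=Y^{\theta+\varepsilon\eta}\qquad\text{for small }\varepsilon>0.\tag{2}$$

### 2.3. Cobordisms

A *cobordism* is an snc model $B=\operatorname{Spec}_W A$ of rank one. It is *stable* if, locally on $W$, the algebra $A$ has a homogeneous unit of positive degree. In that case $B_+=B_-=B$.

A $\mathbb Z$-graded algebra, or its spectrum, has *width $\le r$* if it is generated by elements whose degrees lie in $[-r,r]$. An algebra with a unit of degree $m\neq0$ has width $\le|m|$.

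If a cobordism $B$ has width $\le r$, then by (1) the algebras of $B_\pm$ locally have a unit with degree in $[1,r]$. So $B_\pm$ are stable cobordisms of width $\le r$. In particular, a stable cobordism of width $\le1$ is a $\mathbb G_m$-bundle over its base.

In rank two we write degrees as $(a,q)$. We let $Q(\theta)$ be the spectrum over $W_\theta$ of the part $q=0$ of $S^\theta$, graded by $a$.

**Lemma 2.** *Suppose that $\Gamma\subset\mathbb Z\times\{0,\pm1\}$, that the second coordinate of $\theta$ is nonzero, and that $Y^\theta$ is an snc model.*

(a) *The map $Y^\theta\to Q(\theta)$ is a $\mathbb G_m$-bundle, $Q(\theta)$ is a cobordism, and $Q(\theta)_\pm=Q(\theta\pm(\varepsilon,0))$.*

(b) *Fix $x\in W_\theta$. Call $\gamma\in\Gamma$* invertible *if some local section of $S_\gamma$ is a unit in $S^\theta_x$. Then $\theta$ lies in the cone spanned by the invertible $\gamma$. At $x$, the width of $Q(\theta)$ is at most*

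* *$|k|$, if some $(k,0)\neq(0,0)$ is invertible;*
* *$\max_{\gamma'\in\Gamma}|\det(\gamma,\gamma')|$, if some $\gamma=(k,\pm1)$ is invertible.*

*Proof.* Let $x$ lie in the chart of $f\in S_{n\theta}$, and expand $f$ in the generators. By (1), some monomial of degree $n\theta$ is a unit in $S^\theta_x$. This proves the assertion about $\theta$. It also shows that $S^\theta_x$ is generated over $\mathcal O_x$ by the generators of $S$ and the inverses of those that are units.

In particular, some generator $g$ is a unit of degree $(k,e)$ with $e=\pm1$. For any such $g$, the ring $S^\theta_x$ is a Laurent polynomial ring in $g$ over its part $q=0$. Together with (2), this gives (a).

The part $q=0$ is generated by the elements $hg^{-eq}$, where $h$ is a generator of degree $(a,q)$, and by the inverses of some of them. Such an element has degree $a-eqk=\pm\det((k,e),(a,q))$. This gives the second bound. The first bound holds because $Q(\theta)$ then has a unit of degree $k$ at $x$. ∎

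## 3. Two kinds of moves

We consider two moves between stable cobordisms of width $\le r$. Each may be used in either direction.

* An *$r$-crossing* replaces $B_-$ by $B_+$, where $B$ is a cobordism of width $\le r$.
* An *$r$-blowup* replaces a stable cobordism $B$ of width $\le r$ by $\mathrm{Bl}_ZB$, where $Z$ is invariant and admissible.

We call both of them *$r$-moves*.

**Lemma 3.** *Let $C$ be a model of rank one and width $\le r$, not necessarily regular. Let $\mathfrak a$ be a homogeneous fractional ideal on $C$, trivial over $U$ and generated in degrees $b,\dots,b'$, with $b'-b\le r$. Suppose $P=\mathrm{Bl}_{\mathfrak a}C$ is snc. Then the preimages $P_\pm$ of $C_\pm$ are stable cobordisms of width $\le r$, and they are joined by a chain of $r$-crossings.*

*Proof.* Take $S=\bigoplus_{q\ge0}\mathfrak a^q$, with
$$\Gamma=\{(a,0):|a|\le r\}\cup\{(a,1):b\le a\le b'\}.$$
Each $Y^{(c,1)}$ is a $\mathbb G_m$-bundle over an open subset $Q(c,1)$ of $P$, and is an snc model. At every point some $(k,1)$ is invertible, so $Q(c,1)$ has width $\le r$ by Lemma 2(b).

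For an integer $c$ we have $Q(c,1)_\pm=Q(c\pm\frac12,1)$. Hence the crossings at $c=b,\dots,b'$ join $Q(b-\frac12,1)$ to $Q(b'+\frac12,1)$.

Let $p\in Y$ represent a point of $P$, so that $\sigma(p)$ contains some $(a,1)$ with $a\le b'$. For $c>b'$, the cone $\sigma(p)$ contains $(c,1)$ exactly when it contains $(1,0)$, that is, when $p$ lies over $C_+$. So $Q(b'+\frac12,1)=P_+$. Symmetrically, $Q(b-\frac12,1)=P_-$. ∎

On a stable cobordism $B$ of width $\le r$, every homogeneous ideal is generated in degrees $0,\dots,r$. Taking $C=B$ in Lemma 3 therefore shows that an $r$-blowup does produce a stable cobordism of width $\le r$.

**Lemma 4** (the standard flip). *Let $Y=\operatorname{Spec}_T R$ be snc with $Y_U$ dense, where $R$ is $\mathbb Z$-graded, of finite type, and generated over $R_0=\mathcal O_T$ by $R_1$ and $R_{-1}$. Suppose that the ideal $\mathfrak b=R_1R_{-1}\subset\mathcal O_T$ is trivial over $U$. Put $T_\pm=\operatorname{Proj}_T\bigoplus_{n\ge0}R_{\pm n}$. Then the $T_\pm$ are snc, $\mathfrak b$ defines admissible subschemes $Z_\pm\subset T_\pm$, and*
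$$\mathrm{Bl}_{Z_+}T_+=\mathrm{Bl}_{\mathfrak b}T=\mathrm{Bl}_{Z_-}T_-.$$

*Proof.* We may assume that $T$ is affine and $R$ is a domain. The charts of $T_+$ are $R_0[R_1/f]$ with $0\neq f\in R_1$, and $Y_+\to T_+$ is a $\mathbb G_m$-bundle. On such a chart, $\mathfrak b$ generates the ideal $(fR_{-1})$. So the blowup has charts
$$R_0[R_1/f,\,R_{-1}/g]=R_0[\mathfrak b/fg],\qquad 0\ne g\in R_{-1}.$$
This description is symmetric in the two signs, which proves the equalities.

On $Y_+$, the ideal generated by $\mathfrak b$ agrees with the ideal $\mathfrak n$ generated by all elements of negative degree. Localize at a point of $T$ and take coordinates from Lemma 1. If $\mathfrak n\ne R$, every element of negative degree has the form $\sum x_ig_i$, where for each $i$ either $x_i$ or $g_i$ has negative degree. Thus $\mathfrak n=(x_i:\deg x_i<0)+\mathfrak m\mathfrak n$. By Nakayama's lemma, $\mathfrak n=(x_i:\deg x_i<0)$. Admissibility now descends to $T_+$. The same argument applies to $T_-$. ∎

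## 4. Lowering the width

Fix $r\ge2$, and let $B=\operatorname{Spec}_WA$ be a cobordism of width $\le r$. For $f\in A_w$ put
$$f'=f\,s^{\lfloor w/r\rfloor}\in A[s^{\pm1}].$$
Let $A'$ be the subalgebra generated by $s$ and all the $f'$, and put $B'=\operatorname{Spec}_WA'$. Grade $A'$ by
$$\deg(fs^q)=(w-rq,\ q)\qquad (f\in A_w).$$

The element $(fg)'$ equals $f'g'$ or $sf'g'$. So $A'$ is generated over $\mathcal O_W$ by $s$ and the $f'$, where $f$ runs through any set of homogeneous generators of $A$. The degrees of these generators are as follows.

| generator | degree |
|---|---|
| $s$ | $(-r,1)$ |
| $f'$ with $w=r$ | $(0,1)$ |
| $f'$ with $0\le w<r$ | $(w,0)$ |
| $f'$ with $-r\le w<0$ | $(w+r,-1)$ |

Hence $B'$ is a graded scheme of rank two, with
$$\Gamma=\{(-r,1),\,(0,1)\}\ \cup\ \{(a,0),\,(a,-1):0\le a<r\}.\tag{3}$$

**Lemma 5.** *The scheme $B'$ is an snc model, and $(B')^{(0,\pm1)}=(B_\pm)'$.*

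*Proof.* The part of $A'$ of degree $(0,n)$ is $A_{rn}s^n$. For $f\in A_{rn}$ we have $(A[1/f])'=A'[1/f']$. This proves the second assertion.

For the first, localize at a point of $W$. Suppose $A$ has a homogeneous unit $u$ whose degree is not divisible by $r$. Then $u'(u^{-1})'=s^{-1}$, so $A'=A[s^{\pm1}]$, which is snc. This case occurs everywhere over $U$. Since the open set $\{s\neq0\}=B\times\mathbb G_m$ is dense in $B'$, it follows that $B'$ is a model.

Now suppose that all homogeneous units lie in $A^{(r)}=\bigoplus_nA_{rn}$. Take coordinates $x_i$ from Lemma 1, and let $a_i\in[0,r)$ be the residue of $\deg x_i$ modulo $r$. The ring $A$ is finite over $A^{(r)}$, and $A=A^{(r)}+\mathfrak m$. Nakayama's lemma over $A^{(r)}[x_1,\dots,x_n]$ gives
$$A=A^{(r)}[x_1,\dots,x_n].\tag{4}$$

Embed $A[s^{\pm1}]$ in $A[\tau^{\pm1}]$ by $fs^q\mapsto f\tau^{rq-w}$ for $f\in A_w$. The larger ring is free over the smaller one, with basis $1,\tau,\dots,\tau^{r-1}$. Under this embedding $s=\tau^r$ and $x_i'=x_i\tau^{-a_i}$, and (4) gives $A'=A^{(r)}[s,x_1',\dots,x_n']$. Therefore the ring
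$$R:=A'[\tau]=A[\tau,\ x_1\tau^{-a_1},\dots,x_n\tau^{-a_n}]$$
satisfies $R/\tau R=A'/sA'$.

Let $\Lambda=\{i:a_i>0\}$. We claim that
$$R=A[\tau,\ y_i:i\in\Lambda]\big/(x_i-\tau^{a_i}y_i: i\in\Lambda).$$
Indeed, $\tau$ and the displayed relations are part of a regular system of parameters at every prime containing them all. So $\tau$ is a nonzerodivisor on the right-hand side, which therefore embeds in its localization $A[\tau^{\pm1}]$. The image is $R$, proving the claim. Consequently
$$A'/sA'=\big(A/(x_i:i\in\Lambda)\big)[\,y_i:i\in\Lambda\,].$$

This ring is regular. The images of the $x_i'$ are the $y_i$ for $i\in\Lambda$ and the $x_i$ for $i\notin\Lambda$, and they are transversal. Since $s$ is a nonzerodivisor and $A'[1/s]=A[s^{\pm1}]$, the ring $A'$ is regular and
$$s,\ x_1',\dots,x_n'\ \text{ is a transversal family in }A'.\tag{5}$$
Finally, write $\delta=v\prod x_i^{m_i}$ with $v$ a homogeneous unit. Then $\delta=\delta'=v's^e\prod (x_i')^{m_i}$ with $e\ge0$, and $v'$ is a unit because $r$ divides $\deg v$. ∎

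When $B$ is stable, define
$$C=\operatorname{Spec}_W(A\cap A'),\qquad \Phi B=C_+.$$
Here $A\cap A'$ is the part $q=0$ of $A'$.

**Lemma 6.** *Let $B$ be a stable cobordism of width $\le r$.*

(a) *The map $B'\to C$ is a $\mathbb G_m$-bundle, $C$ is a cobordism of width $\le r$, and $C_-=B$.*

(b) *$\Phi B$ is a stable cobordism of width $\le r-1$. If $B$ has width $\le r-1$, then $\Phi B=B$.*

(c) *If $Z\subset B$ is invariant and admissible, then so is its closure $\bar Z\subset C$. The ideal of $\bar Z$ is generated in degrees $0,\dots,r$.*

*Proof.* Localize at a point of $W$. If $A$ has a unit with degree in $[1,r-1]$, then $A'=A[s^{\pm1}]$ and $C=B$, and everything is clear.

Otherwise $A$ has a unit $u$ of degree $r$, and all homogeneous units lie in $A^{(r)}=A_0[u^{\pm1}]$. Choose coordinates $x_i$ adapted to $Z$, and multiply them by powers of $u$ so that $0\le\deg x_i<r$. Then $x_i'=x_i$, and (4) gives
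$$A\cap A'=A_0[u^{-1},x_1,\dots,x_n],\qquad A'=(A\cap A')[(us)^{\pm1}].$$
The only generator of negative degree is $u^{-1}$, and inverting it recovers $A$. This proves (a). The generators of positive degree have degree less than $r$, so (1) gives (b).

By (5), the family $u^{-1},x_1,\dots,x_n$ is transversal in $A\cap A'$. Also $\delta$ is a unit of $A_0$ times a monomial in this family. If $Z$ is nonempty, the $x_i$ that define $Z$ also define $\bar Z$, because $u^{-1}$ is a nonzerodivisor modulo them. This proves (c). ∎

**Proposition 7.** *If two stable cobordisms are related by an $r$-move, with $r\ge2$, then their images under $\Phi$ are joined by a chain of $(r-1)$-moves.*

*Proof.* **Crossings.** Let $B$ be a cobordism of width $\le r$, and form the quotients $Q(\theta)$ of $Y=B'$. By Lemma 5 and (2),
$$\big((B_\pm)'\big)^{(1,0)}=Y^{(\varepsilon,\pm1)},\qquad\text{so}\qquad \Phi(B_\pm)=Q(\varepsilon,\pm1).$$
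Rotate $\theta$ from $(\varepsilon,1)$ to $(\varepsilon,-1)$ through the half-plane $a>0$. By (3), the rays of $\Gamma$ that it meets are, in order, those of
$$(1,0),\quad(r-1,-1),\quad(r-2,-1),\quad\dots,\quad(1,-1).$$

We claim that $Q(\theta)$ has width $\le r-1$ for every $\theta$ in this half-plane off the ray of $(1,0)$. At each point of $W_\theta$, Lemma 2(b) provides an invertible $\gamma$ with positive first coordinate. So $\gamma$ is $(k,0)$ or $(k,-1)$ with $0<k<r$. In the first case the width is at most $k$. In the second case, the determinants of $\gamma$ with $(-r,1)$, $(0,1)$, $(a,0)$ and $(a,-1)$ are
$$k-r,\qquad k,\qquad a,\qquad a-k.$$
Since $0\le a<r$, all four have absolute value less than $r$. This proves the claim.

By Lemma 2(a), passing the ray of $(k,-1)$ is therefore an $(r-1)$-crossing.

To pass the ray of $(1,0)$, apply Lemma 4 to $Y^{(1,0)}$, graded by $q$ alone. Locally its algebra is obtained from $A'$ by inverting an element of degree $(n,0)$ with $n>0$. So it is generated in $q$-degrees $0$ and $\pm1$, and its two semistable loci are $Y^{(1,\pm\varepsilon)}$. Thus $T_\pm=Q(1,\pm\varepsilon)$. These cobordisms are stable by Lemma 2(a), and have width $\le r-1$ by the claim. The ideal $\mathfrak b$ is homogeneous for the grading by $a$. Hence Lemma 4 joins $T_+$ to $T_-$ by two $(r-1)$-blowups.

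**Blowups.** Let $B$ be stable of width $\le r$, and let $Z\subset B$ be invariant and admissible. Take $C$ and $\bar Z$ from Lemma 6, and put $P=\mathrm{Bl}_{\bar Z}C$. By Lemma 3, a chain of $r$-crossings joins
$$P_-=\mathrm{Bl}_ZB\qquad\text{to}\qquad P_+=\mathrm{Bl}_{\bar Z\cap C_+}(\Phi B).$$
By the case already treated, a chain of $(r-1)$-moves joins $\Phi(\mathrm{Bl}_ZB)$ to $\Phi P_+$. But $P_+$ is an $(r-1)$-blowup of $\Phi B$. So $\Phi P_+=P_+$, and one more move reaches $\Phi B$. ∎

**Corollary 8.** *Suppose two stable cobordisms of width $\le1$ are joined by a chain of $r$-moves. Then their bases are joined by a chain of admissible blowups and blowdowns of snc schemes, each projective over $X$ and containing $U$ as a dense open subset.*

*Proof.* Apply Proposition 7 for $r,r-1,\dots,2$. The two ends of the chain do not change, by Lemma 6(b). We obtain a chain of $1$-moves between $\mathbb G_m$-bundles. A $1$-blowup is the pullback of an admissible blowup of the base. A $1$-crossing gives an admissible blowup followed by an admissible blowdown, by Lemma 4. ∎

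**Example.** For weights $(2,1,-1,-1)$ and $r=2$, the generators of $A'$ have degrees $(0,1),(1,0),(1,-1),(1,-1)$ and $(-2,1)$. The operation $\Phi$ blows up the point of type $\frac12(1,1,1)$. The ray of $(1,0)$ gives an Atiyah flop, and the ray of $(1,-1)$ gives a blowdown to a smooth curve. This is the classical factorization of the Francia flip.

## 5. Proof of the theorem

### 5.1. One resolution

Let
$$C=\operatorname{Spec}_X\mathcal O_X[It,\,t^{-1}],\qquad\deg t=1.$$
This is a model of width $\le1$ and dimension at most $\dim X+1$. The open sets $C_+$ and $C_-$ are $\mathbb G_m$-bundles over $X_1$ and $X$ respectively. We need a functorial, $\mathbb G_m$-equivariant, projective birational morphism $f\colon P\to C$ with the following properties.

1. $P$ is snc, and $f$ is an isomorphism over $U$.
2. $P$ has a functorial $f$-ample invertible sheaf $L$, trivialized over $U$.
3. The maps $P_\pm\to C_\pm$ are the pullbacks of functorial blowup sequences $\widehat X_1\to X_1$ and $\widehat X\to X$. The centres of these sequences are regular, lie over $D$, and have normal crossings with the preimage of $D$.

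*Under Hypothesis* (R), resolve the pair consisting of $C$ and the preimage of $D$. Property 3 follows by restricting to $C_\pm$ and using functoriality for the two bundle maps.

*In characteristic zero*, we first order the boundary, so that Theorem (T) will leave the two ends alone. On the regular open set $N=C_+\cup C_-$, the preimage of $D$ has normal crossings. Let $n$ be its largest number of branches at a point. For $k=n,\dots,1$ in turn, blow up the locus where its strict transform has $k$ branches. Étale locally, this is the usual barycentric subdivision.

The centres of this sequence are regular and have normal crossings with the total transform. The pulled-back exceptional divisors $E_n,\dots,E_1$ are regular and transversal, and their union is the preimage of $D$. The sequence commutes with regular morphisms, up to empty blowups. So over $C_\pm$ it is pulled back from $X_1$ and $X$.

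Extend the sequence to $C$ by first blowing up $V(It,t^{-1})=C\smallsetminus N$, with exceptional divisor $E_0$, and then blowing up the closures of the successive centres. The resulting scheme carries Cartier divisors $E_0,\dots,E_n$ whose union contains the preimage of $D$. Apply Theorem (T) to this family. It changes nothing over $N$, and it produces $P$ with properties 1 and 3.

All centres are invariant, by functoriality applied to the action and the projection $\mathbb G_m\times C\to C$. The sheaf $L$ is built from the sheaves $\mathcal O(1)$ of the successive blowups, by the rule in Section 5.3.

### 5.2. The factorization

The trivialization in property 2 writes $L=\mathcal O_P(E)$ for a divisor $E$ supported on $P\smallsetminus P_U$. The irreducible components of this invariant closed set are invariant, so $E$ is invariant.

Take the least $n\ge1$ such that $\mathfrak a=f_*L^n$ generates $\bigoplus_{q\ge1}f_*L^{nq}$. Then $\mathfrak a$ is a homogeneous fractional ideal, trivial over $U$, and $P=\mathrm{Bl}_{\mathfrak a}C$. Take the least $b\ge1$ such that $\mathfrak a$ is generated in degrees $-b,\dots,b$, and put $r=2b$.

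By Lemma 3, a chain of $r$-crossings joins $P_+$ to $P_-$. These are $\mathbb G_m$-bundles over $\widehat X_1$ and $\widehat X$. Corollary 8 and property 3 therefore give a chain
$$X_1\longleftarrow\cdots\longleftarrow\widehat X_1\dashrightarrow\cdots\dashrightarrow\widehat X\longrightarrow\cdots\longrightarrow X.$$
Its terms $V_i$ and centres $Z_i$ satisfy the regularity and normal crossings conditions, and the centres miss $U$.

### 5.3. The ideals $J_i$

Each $V_i$ has been constructed from $X$ by an explicit finite tower of relative $\operatorname{Proj}$'s. If a term receives two such presentations from adjacent moves, use the earlier one.

At each stage of the tower, take $\mathcal O(n)$ for the least $n\ge1$ such that the $n$-th Veronese algebra is generated in degree one. Tensor it with the least positive power of the pullback of the previous sheaf that makes the product ample over the bottom of the tower. This gives an invertible sheaf $M$ on $V_i$ that is ample for $\pi\colon V_i\to X$.

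Replace $M$ by its least positive power such that $\mathcal F=\pi_*M$ generates $\bigoplus_{q\ge1}\pi_*M^q$. The sheaf $\mathcal F$ is torsion-free of rank one, and it is invertible on $U$. Since $X$ is regular, the dual $\mathcal F^\vee$ is invertible. Evaluation identifies $\mathcal F\otimes\mathcal F^\vee$ with an ideal $J_i\subset\mathcal O_X$. This ideal is trivial on $U$, and $V_i=\mathrm{Bl}_{J_i}X$. At the two ends we take $J_0=I$ and $J_l=\mathcal O_X$.

### 5.4. Functoriality

Let $\widetilde X\to X$ be regular and surjective, hence faithfully flat. The pair $(P,L)$ and the two end sequences commute with this base change.

Every later object is defined using graded pieces, generated subalgebras, products and intersections of submodules, duals, proper direct images, $\operatorname{Spec}$ and $\operatorname{Proj}$. All of these commute with flat base change. Coordinates were used only to verify properties, never to define an object.

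Each integer we chose is the least one for which certain maps are surjective or a certain sheaf is relatively ample. Faithfully flat base change preserves and reflects these conditions, so the integers are the same for $\widetilde X$ and $X$. The number and order of the moves depend only on these integers, since we keep steps with empty centre.

Hence the $V_i$, $Z_i$ and $J_i$ for $\widetilde X$ are the pullbacks of those for $X$. This proves both parts of the theorem. ∎
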